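# Convergence orders of the greedy subspace method for eigenvalue optimization: several parameters and multiple eigenvalues

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kangal, Meerbergen, Mengi and Michiels proved that their greedy subspace method converges superlinearly at a nondegenerate optimizer with a simple eigenvalue, provided there is only one parameter or extra eigenproblems are solved at each step. They left open the basic method with several parameters, and the case of a multiple eigenvalue. We settle both. Under their hypotheses the basic method converges Q-superlinearly, with an explicit order, for any number of parameters. For minimization over a compact subanalytic set, the optimality gap decays doubly exponentially whenever there are finitely many minimizers, with no assumption of simplicity, nondegeneracy or convexity. If the minimizers form a set of dimension $s\ge1$, the rate is $\exp(-ck^{1/s})$, and this is sharp. We prove corresponding bounds for maximization.

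## 1. Introduction

### Setting

Let $\mathcal H$ be a complex Hilbert space and let $\Omega\subset\mathbb R^d$ be nonempty and compact. Let $A(\omega)$ be compact self-adjoint operators on $\mathcal H$, real-analytic in operator norm on a neighbourhood of $\Omega$. This includes the families $\sum_\ell f_\ell(\omega)A_\ell$ of [1]. For a subspace $S$ put
$$\lambda_j^S(\omega)=\sup_{X\subset S,\ \dim X=j}\ \min_{u\in X,\ \|u\|=1}\langle A(\omega)u,u\rangle ,\qquad \lambda_j=\lambda_j^{\mathcal H}.$$
Fix $J$ and write $\lambda=\lambda_J$ and $\lambda^S=\lambda_J^S$. As in [1], assume $\lambda>0$ on $\Omega$. A *top space at $\omega$* is the span of orthonormal eigenvectors for $\lambda_1(\omega),\dots,\lambda_J(\omega)$. It need not be unique.

A *greedy iteration* for minimizing (or maximizing) $\lambda$ consists of points $\omega_k\in\Omega$ and finite-dimensional spaces $S_1\subset S_2\subset\cdots$ such that:

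- $S_k$ contains a top space $U_k$ at $\omega_k$;
- $\omega_{k+1}$ minimizes (or maximizes) $\lambda^{S_k}$ over $\Omega$.

The reduced optimal values $\ell_k=\lambda^{S_k}(\omega_{k+1})$ increase to a limit $\ell_\infty$.

The **basic method** [1, Algorithm 1] has $S_k=U_1+\dots+U_k$. The **extended method** [1, Algorithm 2] also adds top spaces at the $d(d+1)/2$ points $\omega_k+h_ky$, $y\in\mathcal D$. Here $h_k=|\omega_k-\omega_{k-1}|$, and $\mathcal D$ consists of the coordinate vectors $\mathbf e_i$ and the vectors $(\mathbf e_i+\mathbf e_j)/\sqrt2$ with $i<j$.

A sequence $x_k\ge0$ has *order at least $\rho>1$* if, for every $q\in(1,\rho)$, we have $x_k\le\exp(-q^k)$ for all large $k$. This is the usual R-order. It is unaffected by constant factors, positive powers and index shifts.

### Previous results

Consider the following hypothesis.

> **(H)** $\omega_k\to\omega_*\in\operatorname{int}\Omega$, the eigenvalue $\lambda(\omega_*)$ is simple, $\nabla\lambda(\omega_*)=0$, and $\nabla^2\lambda(\omega_*)$ is invertible.

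Put $e_k=|\omega_k-\omega_*|$. The best results I know of are these.

- The main theorem of [1] gives $e_{k+1}\le Ce_k\max(e_k,e_{k-1})$ under (H), hence order $1.618\ldots$. It covers the extended method, and the basic method only for $d=1$. The same paper proves $\ell_\infty=\min\lambda$ for minimization, without a rate. It leaves open the basic method for $d\ge2$ (§3.2) and the fast convergence of $\ell_k$ observed at multiple eigenvalues (§5.4).
- Kressner, Lu and Vandereycken [2] obtained order $1+\sqrt2$ for a simple extreme eigenvalue when $d=1$.
- Kangal and Mengi [3] proved quadratic convergence of a modified method at a multiple eigenvalue. They assume $d=J=1$, a sharp minimum, and nonzero one-sided slopes of the active eigenvalues.
- Later multiparameter analyses of related methods [4, 5] still use extra sample points. Gebken and Ulbrich [6] obtain superlinear rates in nonsmooth optimization for a different method, which uses higher derivatives.

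### New results

Let $N_p=\binom{d+p}{d}$. Define $\rho_d>1$ by
$$\frac1\rho+\min(\rho,2)\sum_{p\ge1}\rho^{-N_p}=1. \tag{1}$$
The left side decreases strictly from $\infty$ to $0$ on $(1,\infty)$. One finds
$$\rho_1=1+\sqrt2,\qquad \rho_2=1.71\ldots,\qquad \rho_3=1.49\ldots.$$
In general $\rho_d$ exceeds the positive root of $t^d=t^{d-1}+1$, which is $1+(1+o(1))(\log d)/d$.

**Theorem 1 (smooth case).** Let $d$ and $J$ be arbitrary, and let a greedy iteration for minimization or maximization satisfy (H). Then:

(a) $e_{k+1}=o(e_k)$.

(b) $e_k$ has order at least $\rho_d$.

(c) For the extended method, $e_{k+1}\le Ce_ke_{k-1}^2e_{k-2}^2$ for large $k$. Its order is therefore at least $2.269\ldots$, the real root of $t^3=t^2+2t+2$, for every $d$.

Parts (a) and (b) apply to the basic method, and (b) contains the order of [2] as the case $d=1$. For $d=2$, one eigenproblem per step gives a higher order than [1] proves with four.

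For minimization write $\lambda_*=\min_\Omega\lambda$, and consider the computable gap
$$\Delta_k=\min_{j\le k+1}\lambda(\omega_j)-\ell_k .$$
It is nonincreasing. It bounds both $\lambda_*-\ell_k$ and the objective error of the best iterate.

**Theorem 2 (multiple eigenvalues and degenerate minima).** Suppose the set $M$ of global minimizers is finite. Let $m$ be the sum, over $\xi\in M$, of the multiplicity of $\lambda_*$ as an eigenvalue of $A(\xi)$. Suppose that for some $c,\theta>0$,
$$\lambda(\omega)-\lambda_*\ge c\operatorname{dist}(\omega,M)^\theta\qquad(\omega\in\Omega). \tag{2}$$
Then for every greedy iteration for minimization, $\Delta_k$ has order at least the root $\rho>1$ of
$$\sum_{p\ge0}\rho^{-mN_p}=\frac\theta2 . \tag{3}$$
So does the distance from the best iterate to $M$. If $\Omega$ is subanalytic (for example a box, a polytope or a ball), then (2) always holds for some $c,\theta$.

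The next theorem needs no hypothesis on the optimizers. For minimization, let $M$ again be the set of global minimizers.

For maximization, call $\omega\in\Omega$ a *stall point* if it maximizes $\lambda^U$ over $\Omega$ for some top space $U$ at $\omega$. Let $\Gamma$ be the set of stall points with $\lambda=\ell_\infty$. Let $M$ be the union of the components of $\Gamma$ that contain an accumulation point of $(\omega_k)$. As observed in [1], $\ell_\infty$ need not be the global maximum.

**Theorem 3 (general case).** Let $\Omega$ be subanalytic, and consider any greedy iteration. Then $M$ is nonempty, compact and subanalytic. Let $s=\dim M$.

(a) If $s=0$, then $\ell_\infty-\ell_k$ has order greater than $1$.

(b) If $s\ge1$, then $\ell_\infty-\ell_k\le C\exp(-ck^{1/s})$ for some $C,c>0$.

For minimization, the same bounds hold for $\Delta_k$. For maximization, if $\omega_k$ converges to a strict local maximizer $\omega_*$ of $\lambda|_\Omega$, then $|\omega_k-\omega_*|$ has order greater than $1$.

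**Proposition 4 (sharpness).** For the basic method, the order in Theorem 2 cannot be improved when $d=\theta=1$ and $m$ is even. The exponent $1/s$ in Theorem 3 cannot be improved for any $s\ge1$.

The examples for Proposition 4 are analytic families of finite-rank operators; they are not finite sums $\sum f_\ell A_\ell$. Section 6 also shows that "best iterate" in Theorem 2 cannot be replaced by "last iterate". I do not claim that $\rho_d$ is optimal for $d\ge2$.

### Method

Analyses of secant type need the iterates to be in general position. We avoid this by estimating the volume spanned by the sampled eigenvectors. An inaccurate iterate contributes an eigenvector far from the earlier ones, which makes the volume large. Analyticity makes it small.

Comparisons of this kind are used for reduced bases by DeVore, Petrova and Wojtaszczyk [8]. Bounding determinants by Taylor expansion is the idea behind the Bombieri–Pila method [9]. Polynomial approximation of eigenvectors is used for one parameter in [2, 7].

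## 2. Tools

Constants $C,c>0$ may change from line to line but do not depend on $k$. Let $L=2\max_\Omega\|A\|$, and let $P_k$ be the orthogonal projector onto $S_k$. The max–min formula gives three facts:

- $\lambda_j^S$ increases with $S$.
- $\lambda_j^S$ is Lipschitz on $\Omega$, uniformly in $S$.
- If $S$ contains a top space at $\omega$, then $\lambda_j^S(\omega)=\lambda_j(\omega)$ for $j\le J$.

**Analytic frames.** Fix $\xi\in\Omega$ and finitely many positive eigenvalues of $A(\xi)$, of total multiplicity $n$. Their Riesz projector $Q(\omega)$ is analytic near $\xi$ [11, Ch. VII]. Let $F_0:\mathbb C^n\to\operatorname{ran}Q(\xi)$ be an isometry. Then $Q(\omega)F_0(F_0^*Q(\omega)F_0)^{-1/2}$ is an analytic isometry onto $\operatorname{ran}Q(\omega)$.

We call this frame $W(\omega)$ when the only chosen eigenvalue is $\lambda(\xi)$. We call it $Z(\omega)$ when all eigenvalues $\ge\lambda(\xi)$ are chosen.

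Near $\xi$, every top space lies in $\operatorname{ran}Z(\omega)$. Hence the unit vectors of all top spaces over $\Omega$ form a relatively compact set. It follows that
$$\delta_k:=\|(I-P_{k-1})|_{U_k}\|\longrightarrow0, \tag{4}$$
since otherwise that set would contain an infinite uniformly separated sequence.

**Lemma 5 (Ritz error).** Let $U=U_+\oplus U_0$ be an orthogonal splitting of a top space at $\omega\in\Omega$ into invariant subspaces of $A(\omega)$. Suppose $A(\omega)\ge\lambda(\omega)+\gamma$ on $U_+$, where $\gamma>0$. Let $P$ be the orthogonal projector onto a finite-dimensional space $S$ with $\dim S\ge J$, and put
$$\eta=\|(I-P)|_{U_+}\|,\qquad \delta=\|(I-P)|_{U_0}\|.$$
If $\eta^2\le\gamma/(16(\gamma+L))$, then $\lambda(\omega)-\lambda^S(\omega)\le16(\gamma+L)\delta^2$.

In particular, taking $U_+=0$ and $\gamma=L$, we always have
$$\lambda(\omega)-\lambda^S(\omega)\le32L\,\|(I-P)|_U\|^2. \tag{5}$$

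*Proof.* Since $\lambda-\lambda^S\le L$, we may assume $\delta\le1/4$. Let $Q_+$ and $Q$ project onto $U_+$ and $U$. Then
$$B:=A(\omega)-\lambda(\omega)\ge\gamma Q_+-L(I-Q).$$
For a unit vector $u=u_++u_0\in U$, put $z=u-Pu$. Then $\|z\|\le\eta\|u_+\|+\delta\le1/2$, and
$$\begin{aligned}\langle BPu,Pu\rangle&\ge\gamma\big(\tfrac12\|u_+\|^2-\|z\|^2\big)-L\|z\|^2\\&\ge\big(\tfrac\gamma2-2(\gamma+L)\eta^2\big)\|u_+\|^2-2(\gamma+L)\delta^2\ \ge\ -2(\gamma+L)\delta^2 .\end{aligned}$$
As $\|Pu\|\ge1/2$, the space $PU$ has dimension $J$. Using it in the max–min formula gives the claim. ∎

Write $\operatorname{Vol}(u_1,\dots,u_k)=\|u_1\wedge\dots\wedge u_k\|$. This is symmetric in the $u_j$ and equals $\prod_j\operatorname{dist}(u_j,\operatorname{span}_{i<j}u_i)$.

For a sequence $(a_j)$ put $\bar a_j=a_1+\dots+a_j$. Terms and partial sums with index $\le0$ are zero.

**Lemma 6 (volume).** For finitely many $i$, let $W^i(\omega):\mathbb C^{m_i}\to\mathcal H$ be analytic near $\xi_i\in\mathbb R^d$, and let $m=\sum m_i$. There are $r,K>0$ with the following property.

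Let $0\le a_1\le\dots\le a_k$ and $t_j=e^{-a_j}$. Suppose each $u_j$ has the form
$$W^i(\omega)z\quad\text{or}\quad rt_j\,\partial_\nu W^i(\omega)z,\qquad \|z\|\le1,\quad|\omega-\xi_i|\le rt_j,$$
where $i,\nu,\omega,z$ may depend on $j$. Then
$$\operatorname{Vol}(u_1,\dots,u_k)\le K^k\exp\Big(-\sum_{p\ge0}\bar a_{k-mN_p}\Big).$$

*Proof.* Expand $W^i(\xi_i+x)=\sum_\alpha W^i_\alpha x^\alpha$. List the columns of all the operators $(1+|\alpha|)r^{|\alpha|}W^i_\alpha$ as $b_1,b_2,\dots$, in order of increasing degree $|\alpha|$. Let $n_l$ be the degree of $b_l$. Exactly $mN_p$ of them have degree at most $p$. For small $r$ there is a $K>0$ with $\sum_l\|b_l\|\le K$.

In both cases $u_j=\sum_lc_{jl}b_l$ with $|c_{jl}|\le t_j^{n_l}$. Expand the wedge product. Only terms with distinct indices $l_1,\dots,l_k$ survive. For these, the rearrangement inequality gives
$$\sum_ja_jn_{l_j}\ge\sum_ja_jn_{k+1-j}=\sum_ja_j\,\#\{p\ge0:mN_p\le k-j\}=\sum_{p\ge0}\bar a_{k-mN_p}.$$
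Now sum the terms, using $\|b_{l_1}\wedge\dots\wedge b_{l_k}\|\le\prod_j\|b_{l_j}\|$. ∎

**Lemma 7 (recurrences).** Let $0\le a_1\le a_2\le\cdots$ tend to infinity. Let $q>\sigma\ge1$ and $T_k=\sum_{j\le k}\sigma^{k-j}a_j$. Suppose numbers $c_n\ge0$ satisfy
$$\sum_{n\ge1}c_nq^{-n}>1,\qquad \sum_{n\ge1}c_nT_{k-n}\le(1+o(1))T_k .$$
Then $a_k\ge cq^k$ for all large $k$.

*Proof.* Choose $n_0$ with $b:=\sum_{n\le n_0}c_nq^{-n}>1$. Choose $k_0$ such that $T_k>0$ and $bT_k\ge\sum_{n\le n_0}c_nT_{k-n}$ for $k\ge k_0$. Then
$$T_k\ge q^{k-j-n_0}T_j\qquad(k\ge j\ge k_0).$$
For $k\le j+n_0$ this holds because $T_k$ is nondecreasing, and for larger $k$ it follows by induction. In particular $T_k\ge cq^k$.

Fix $n$ with $q^{n-n_0}\ge2\sigma^n$. For large $k$,
$$\tfrac12T_k\le T_k-\sigma^nT_{k-n}\le n\sigma^na_k .\qquad∎$$

## 3. Proof of Theorem 1

Let $v(\omega)$ be an analytic unit eigenvector for $\lambda(\omega)$ near $\omega_*$. For large $k$ we have $v_k:=v(\omega_k)\in S_k$. Define
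$$\zeta_{k+1}=\operatorname{dist}(v_{k+1},S_k),\qquad \beta_{k+1}=\zeta_{k+1}+\max_\nu\operatorname{dist}(\partial_\nu v(\omega_{k+1}),S_k).$$
Then $\zeta_k\to0$ and $\beta_k$ is bounded.

### A one-step estimate

We claim that for large $k$,
$$e_{k+1}\le C\zeta_{k+1}\beta_{k+1}. \tag{6}$$

For $j\le J$, interpolation at $\omega_k$ and uniform Lipschitz continuity give $\lambda_j^{S_k}(\omega_{k+1})\to\lambda_j(\omega_*)$. Any further Ritz values are at most $\lambda_{J+1}(\omega_{k+1})$. So for large $k$ the $J$th Ritz value at $\omega_{k+1}$ is simple. All other Ritz values are at distance at least a fixed $\gamma>0$ from $\lambda(\omega_{k+1})$.

Evaluate everything at $\omega_{k+1}$, and write $P=P_k$, $\zeta=\zeta_{k+1}$, $B=A-\lambda$ and $g=\lambda-\lambda^{S_k}$. Let $w\in S_k$ be the orthogonal projection of $v$ onto the $J$th Ritz eigenline, so that $PBw=-gw$.

Since $Bv=0$, we have $\|PBPv\|\le L\zeta$, and hence $\|Pv-w\|\le L\zeta/\gamma$. Thus $z=w-v$ has norm $O(\zeta)$, and $\|w\|\ge1/2$ for large $k$. From $-g\|w\|^2=\langle Bz,z\rangle$ we get $g=O(\zeta^2)$.

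Let a prime denote $\partial_\nu$. The point $\omega_{k+1}$ is an interior optimizer of a simple Ritz value, so $\langle A'w,w\rangle=0$. Differentiating $Bv=0$ gives $B'v=-Bv'$ and $\langle B'v,v\rangle=0$. Therefore
$$-\lambda'\|w\|^2=\langle B'w,w\rangle=-2\operatorname{Re}\langle v',Bz\rangle+O(\zeta^2).$$
Since $PBz=PBw=-gw$,
$$|\langle v',Bz\rangle|\le\|(I-P)v'\|\,\|Bz\|+g\|v'\|\le C\zeta\beta_{k+1}.$$
Hence $|\nabla\lambda(\omega_{k+1})|\le C\zeta_{k+1}\beta_{k+1}$. By (H), $|\nabla\lambda(\omega_{k+1})|\ge ce_{k+1}$. This proves (6).

### Part (a)

The increasing projectors $P_k$ converge strongly to a projector $P_\infty$, and the convergence is uniform on compact subsets of $\mathcal H$. Let $\varepsilon_k$ be the maximum of $\|(P_\infty-P_k)Dv\|$ over a small closed ball about $\omega_*$. Then $\varepsilon_k\to0$.

Since $v_k\in S_k$ and $v_{k+1}\in\operatorname{ran}P_\infty$,
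$$\zeta_{k+1}=\|(P_\infty-P_k)(v_{k+1}-v_k)\|\le\varepsilon_k(e_{k+1}+e_k).$$
With (6) this gives $e_{k+1}\le C\varepsilon_ke_k$ for large $k$, which is (a).

If $e_k=0$ for some large $k$, then all later errors vanish and (b), (c) are trivial. Assume otherwise from now on.

### Part (b)

Take $r,K$ from Lemma 6 for the single frame $v$, so $m=1$. Discard finitely many indices and renumber, so that (6) and $0<e_{k+1}\le e_k\le r$ hold for all $k\ge1$. Put
$$a_k=\log\frac r{e_k},\qquad G_k=\sum_{p\ge0}\bar a_{k-N_p},\qquad E_k=\sum_{p\ge1}a_{k-N_p}.$$
Since $N_0=1$, the number $G_{k+1}$ involves only $a_1,\dots,a_k$, and
$$G_{k+1}-G_k=a_k+E_{k+1}.$$

By (6), every $\zeta_{k+1}$ is positive, so $V_k=\operatorname{Vol}(v_1,\dots,v_k)>0$. By Lemma 6 we may write
$$V_k=K^k\exp(-G_k-D_k),\qquad D_k\ge0 .$$
We will need no upper bound on the deficit $D_k$. As $S_k$ contains $v_1,\dots,v_k$,
$$\zeta_{k+1}\le V_{k+1}/V_k=K\exp(-a_k-E_{k+1}-D_{k+1}+D_k). \tag{7}$$

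Next apply Lemma 6 to the vectors $v_1,\dots,v_k,\ e_k\partial_\nu v(\omega_{k+1})$, with exponents $a_1,\dots,a_k,a_k$. This gives
$$V_k\,e_k\operatorname{dist}(\partial_\nu v(\omega_{k+1}),S_k)\le K^{k+1}\exp(-G_{k+1}).$$
Together with (7), it follows that
$$\beta_{k+1}\le C\exp(-E_{k+1}+D_k). \tag{8}$$

Fix $\sigma\in[1,2]$. Since $\beta_k$ is bounded, (6) gives $e_{k+1}\le C\zeta_{k+1}\beta_{k+1}^{\sigma-1}$. Insert (7) and (8) and take logarithms:
$$a_{k+1}\ge a_k+\sigma E_{k+1}+D_{k+1}-\sigma D_k-C .$$
Multiply by $\sigma^{n-k}$ and sum over $k=1,\dots,n$. The deficits telescope to $D_{n+1}-\sigma^nD_1\ge-\sigma^nD_1$. With $T_n$ as in Lemma 7, we obtain
$$T_{n+1}\ge T_n+\sigma\sum_{p\ge1}T_{n+1-N_p}-Cn\sigma^n. \tag{9}$$

Let $\mu=\liminf a_k^{1/k}$. We must show $\mu\ge\rho_d$.

First take $\sigma=1$. Since $a_k\to\infty$, the error term in (9) is $o(T_{n+1})$. Lemma 7 with $q$ close to $1$ gives $\mu>1$.

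Now suppose $\mu<\rho_d$. By (1) and continuity, there are $\sigma\in(1,\min(\mu,2))$ and $q>\mu$ with
$$q^{-1}+\sigma\sum_{p\ge1}q^{-N_p}>1.$$
Because $\sigma<\mu$ and $T_n\ge a_n$, the error term in (9) is again $o(T_{n+1})$. Lemma 7 gives $\mu\ge q$, a contradiction. This proves (b).

### Part (c)

Put $x_j=\omega_j-\omega_*$ and $R(x)=(I-P_k)v(\omega_*+x)$. Let $r_i=\|D^iR(0)\|$ for $i=0,1,2$. The third derivatives of $R$ are bounded near $0$, uniformly in $k$. By (a), $h_j/e_{j-1}\to1$.

Taylor expansion of $R(x_k+h_k\mathbf e_i)-R(x_k)=0$, and then of $R(x_k)=0$, gives
$$r_1\le Ce_{k-1}(r_2+e_{k-1}),\qquad r_0\le Ce_ke_{k-1}(r_2+e_{k-1}). \tag{10}$$
For $y\in\mathcal D$, the function $R$ also vanishes at $x_{k-1}+h_{k-1}y=e_{k-2}(y+o(1))$. Using (10) and (a),
$$\|D^2R(0)[y,y]\|\le o(1)\,r_2+C\Big(\frac{r_0}{e_{k-2}^2}+\frac{r_1}{e_{k-2}}+e_{k-2}\Big)\le o(1)\,r_2+Ce_{k-2}.$$
By polarization, $r_2\le C\max_{y\in\mathcal D}\|D^2R(0)[y,y]\|$. Hence $r_2\le Ce_{k-2}$ for large $k$.

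Now (10) and Taylor expansion at $x_{k+1}$ give
$$\zeta_{k+1}\le Ce_ke_{k-1}e_{k-2},\qquad\beta_{k+1}\le Ce_{k-1}e_{k-2}.$$
The inequality in (c) follows from (6). It reads $a_{k+1}\ge a_k+2a_{k-1}+2a_{k-2}-C$. Summing over $k$ and applying Lemma 7 with $\sigma=1$ gives the stated order. ∎

## 4. Proof of Theorem 2

For $k\ge2$ let $g_k=\lambda(\omega_k)-\ell_{k-1}$. Since $\ell_k$ is nondecreasing and at most $\lambda_*$, (2) and (5) give
$$\Delta_k\le\min_{2\le j\le k+1}g_j,\qquad c\operatorname{dist}(\omega_k,M)^\theta\le g_k\le32L\delta_k^2 . \tag{11}$$
These inequalities do not use the finiteness of $M$. By (4), $g_k\to0$. We may assume every $g_k$ is positive, since otherwise $\Delta_k$ is eventually zero.

Let $W^i$ be the frame for the eigenvalue $\lambda_*$ at $\xi_i\in M$. For large $k$, the point $\omega_k$ is close to a single $\xi_i$. Split $U_k=U_+\oplus U_0$, where $U_0\subset\operatorname{ran}W^i(\omega_k)$ and $U_+$ belongs to the eigenvalues above this cluster.

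Those eigenvalues exceed $\lambda(\omega_k)$ by a fixed $\gamma>0$. Also $\|(I-P_{k-1})|_{U_+}\|\le\delta_k\to0$. So for large $k$, Lemma 5 provides a unit vector
$$u_k\in U_k\cap\operatorname{ran}W^i(\omega_k)\quad\text{with}\quad\operatorname{dist}(u_k,S_{k-1})\ge c\,g_k^{1/2}. \tag{12}$$

Take $r,K$ from Lemma 6 for the frames $W^i$. Put $t_k=C_1g_k^{1/\theta}$, with $C_1$ so large that $\operatorname{dist}(\omega_k,M)\le rt_k$. Discard finitely many indices so that (12) and $t_k\le1$ always hold.

The sequence $t_k$ need not be monotone. It is positive and tends to zero, however, so it has a nonincreasing rearrangement $e^{-a_1}\ge e^{-a_2}\ge\cdots$.

Consider the vectors $u_k$ belonging to the first $n$ terms of this rearrangement. In chronological order, (12) bounds their volume from below, because $u_j\in S_{k-1}$ for $j<k$. In rearranged order, Lemma 6 bounds it from above. Thus
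$$c^n\exp\Big(-\frac\theta2\,\bar a_n\Big)\le K^n\exp\Big(-\sum_{p\ge0}\bar a_{n-mN_p}\Big).$$
Since $n=o(\bar a_n)$, this gives
$$\frac2\theta\sum_{p\ge0}\bar a_{n-mN_p}\le(1+o(1))\,\bar a_n .$$
Lemma 7 with $\sigma=1$ yields $a_n\ge cq^n$ for large $n$, for every $q\in(1,\rho)$, where $\rho$ solves (3).

Finally, $\min_{k\le n}t_k\le e^{-a_n}$. So (11) gives the order of $\Delta_k$, and (2) gives the claim about the best iterate. That (2) holds for subanalytic $\Omega$ is shown in Step 1 of the next section. ∎

## 5. Proof of Theorem 3

We use three standard facts about subanalytic sets [10].

- **Closure properties.** Bounded subanalytic sets are closed under finite unions, intersections, differences, products and projections. They have finitely many components, each subanalytic. In particular, maxima and minima of continuous subanalytic functions over compact subanalytic sets are subanalytic.
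- **Łojasiewicz inequality** [10, Theorem 6.4]. If $f,g$ are continuous subanalytic functions on a compact subanalytic set and $f^{-1}(0)\subset g^{-1}(0)$, then $|g|\le C|f|^\kappa$ for some $C,\kappa>0$.
- **Uniformization** [10, Theorem 0.1]. A compact subanalytic set is the image of a compact real-analytic manifold of the same dimension under a real-analytic map.

Locally, $\lambda$ is the $J$th eigenvalue of the analytic matrix $Z^*AZ$. So $\lambda$ is subanalytic on $\Omega$.

### Step 1: an error bound

We show that for some $\kappa>0$ and all large $k$,
$$\operatorname{dist}(\omega_k,M)+(\ell_\infty-\ell_k)\le C\delta_k^\kappa . \tag{13}$$

*Minimization.* The set $M$ is nonempty, compact and subanalytic. The Łojasiewicz inequality for $f=\lambda-\lambda_*$ and $g=\operatorname{dist}(\cdot,M)$ gives (2). Then (11) gives (13), and also $\Delta_k\le32L\delta_k^2$.

*Maximization.* We have $\lambda(\omega_k)\le\ell_k\le\lambda(\omega_{k+1})$, so $\lambda(\omega_k)\to\ell_\infty$.

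Cover $\Omega$ by finitely many closed balls, each inside the domain of a frame $Z$. For each ball let $\mathcal K$ be the set of pairs $(\omega,Y)$, with $\omega\in\Omega$ in that ball, such that
$$Y^*Y=I_J,\qquad Z(\omega)^*A(\omega)Z(\omega)\,Y=Y\operatorname{diag}(\lambda_1(\omega),\dots,\lambda_J(\omega)).$$
This set is compact and subanalytic. It parametrizes the top spaces $U=\operatorname{ran}Z(\omega)Y$. On $\mathcal K$ define the continuous subanalytic function
$$\varphi(\omega,Y)=\max_{\xi\in\Omega}\lambda_{\min}\big(Y^*Z(\omega)^*A(\xi)Z(\omega)Y\big)-\lambda(\omega)=\max_\Omega\lambda^U-\lambda(\omega)\ge0 .$$
Its zeros project onto the stall points in the ball.

We claim that $\lambda$ takes only finitely many values at stall points. If $(\omega,Y)$ and $(\omega',Y')$ are zeros of $\varphi$, then (5) gives
$$\lambda(\omega)\ge\lambda^U(\omega')\ge\lambda(\omega')-32L\,\|Z(\omega)Y-Z(\omega')Y'\|^2 .$$
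The same holds with the two points interchanged. Pull $\lambda$ back to a compact manifold uniformizing $\varphi^{-1}(0)$. These quadratic bounds show that its derivative vanishes everywhere. The manifold has finitely many components, which proves the claim.

Let $(\omega_k,Y_k)$ represent $U_k$, and take $k$ so large that $\delta_k<1$. For each unit vector $u\in U_k$, the vector $P_{k-1}u/\|P_{k-1}u\|$ is within $2\delta_k$ of $u$. Testing with $P_{k-1}U_k$ gives $\lambda^{S_{k-1}}\ge\lambda^{U_k}-2L\delta_k$ on $\Omega$. Since $\max_\Omega\lambda^{S_{k-1}}=\ell_{k-1}\le\lambda(\omega_k)$, we conclude that
$$\varphi(\omega_k,Y_k)\le2L\delta_k .$$

By (4), every accumulation point of $(\omega_k)$ therefore lies in the compact subanalytic set $\Gamma$. So $M$ is nonempty, compact and subanalytic, and $\operatorname{dist}(\omega_k,\Gamma)=\operatorname{dist}(\omega_k,M)$ for large $k$.

By the claim, for small $\tau>0$ every zero of $\varphi$ in $\mathcal K\cap\{|\lambda-\ell_\infty|\le\tau\}$ lies over $\Gamma$. The Łojasiewicz inequality on these finitely many sets gives $\operatorname{dist}(\omega_k,M)\le C\delta_k^\kappa$ for large $k$. Finally,
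$$\ell_\infty-\ell_k\le\ell_\infty-\lambda(\omega_k)\le C\operatorname{dist}(\omega_k,M).$$
This proves (13).

### Step 2: counting iterations

Discard the finitely many indices for which (13) has not been established. We show that for all small $\varepsilon$,
$$\#\{k:\varepsilon^2<\delta_k\le\varepsilon\}\le C\log^s(1/\varepsilon). \tag{14}$$

Uniformize $M$ and take sufficiently small charts. Then $M$ is covered by the images of finitely many analytic maps $\psi:[-1,1]^s\to M$, each with a frame $Z$ for which
$$Z(\psi(t)+y)=\sum_{\beta,\alpha}F_{\beta\alpha}t^\beta y^\alpha\quad(|y|\le r),\qquad\sum_{\beta,\alpha}\|F_{\beta\alpha}\|\,2^{|\beta|}r^{|\alpha|}<\infty .$$
Here $r>0$ is fixed, and the variable $t$ is absent if $s=0$.

For an index counted in (14), the bound (13) gives $\omega_k=\psi(t)+y$ with $|y|\le C\varepsilon^\kappa$. Truncate the series to
$$|\beta|\le\lceil5\log_2(1/\varepsilon)\rceil,\qquad|\alpha|\le\lceil5/\kappa\rceil .$$
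The truncation error is at most $\eta=C_2\varepsilon^5$, with $C_2$ independent of $\varepsilon$. The columns of the retained coefficients, over all charts, span a space $X$ of dimension at most some positive integer $N\le C\log^s(1/\varepsilon)$. Every unit vector of $U_k$ is within $\eta$ of $X$.

Suppose there were $2N$ such indices. For each, choose a unit vector $u_k\in U_k$ with $\operatorname{dist}(u_k,S_{k-1})=\delta_k$. These vectors have volume greater than $\varepsilon^{4N}$.

On the other hand, split each $u_k$ along $X\oplus X^\perp$ and expand the wedge product. Terms with more than $N$ factors in $X$ vanish, so the volume is at most $4^N\eta^N$. Thus $\varepsilon^4<4C_2\varepsilon^5$, which is false for small $\varepsilon$. This proves (14).

### Step 3: conclusion

Sum (14) over the scales $\varepsilon_0,\varepsilon_0^2,\varepsilon_0^4,\dots$ and use (4). For small $\varepsilon$,
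$$\#\{k:\delta_k>\varepsilon\}\le\begin{cases}C\log\log(1/\varepsilon),&s=0,\\ C\log^s(1/\varepsilon),&s\ge1.\end{cases}$$
So for large $k$, $\min_{j\le k}\delta_j$ is at most $\exp(-e^{ck})$ if $s=0$, and at most $\exp(-ck^{1/s})$ if $s\ge1$. Since $\ell_\infty-\ell_k$ and $\Delta_k$ are nonincreasing, Step 1 gives (a), (b) and the bounds for $\Delta_k$.

Finally, suppose a maximizing iteration converges to a strict local maximizer $\omega_*$. Then $\omega_*$ is isolated in $\Gamma$, so $M=\{\omega_*\}$ and (a) applies. The Łojasiewicz inequality near $\omega_*$ gives, for some $\kappa'>0$,
$$|\omega_{k+1}-\omega_*|\le C\big(\ell_\infty-\lambda(\omega_{k+1})\big)^{\kappa'}\le C(\ell_\infty-\ell_k)^{\kappa'}.\qquad∎$$

## 6. Sharpness

In this section $J=1$, and we minimize with the basic method. The first two examples prove Proposition 4.

### The order in Theorem 2

For $d=\theta=1$, equation (3) gives $\rho=3^{1/m}$. We first treat $m=2$.

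Let $v(x)=\sqrt{1-x^2}\,(1,x,x^2,\dots)\in\ell^2$, the normalized reproducing kernel of the Hardy space $H^2$. For distinct $y_j\in(-1,1)$,
$$\operatorname{dist}\big(v(x),\operatorname{span}_jv(y_j)\big)=|B(x)|,\qquad B(x)=\prod_j\frac{x-y_j}{1-y_jx},$$
because the orthogonal complement of this span is $BH^2$. For small $r>0$ take
$$A(x)=(1+x)\,v(x)v(x)^*\oplus(1-x)\,v(x)v(x)^*,\qquad\Omega=[-r^2,r],\qquad\omega_1=r .$$
Then $\lambda(x)=1+|x|$, so $m=2$ and $\theta=1$.

While the iterates are distinct and nonzero,
$$\lambda^{S_k}=\max(F_+,F_-),\qquad F_\pm(x)=(1\pm x)\big(1-B_\pm(x)^2\big).$$
Here $B_+$ and $B_-$ are formed from the positive and negative iterates, and an empty product is $1$.

A nonempty product satisfies $|B|\le3r$ on $\Omega$, and $|B'|\le2$ by the Schwarz–Pick lemma. So $F_+$ is strictly increasing once there is a positive iterate, and $F_-$ is strictly decreasing once there is a negative one. In particular $\omega_2=-r^2$. For $k\ge2$, a crossing of $F_+$ and $F_-$ is the unique minimizer of $\lambda^{S_k}$.

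Put $b_k=\omega_k^2\omega_{k-2}^2\cdots$, so that $b_1=r^2$ and $b_2=r^4$. We prove by induction that
$$b_{k-1}/4\le(-1)^k\omega_{k+1}\le b_{k-1}\qquad(k\ge2). \tag{15}$$
The earlier cases of (15) give $b_j^3/16\le b_{j+2}\le b_j^3$ for $j+2\le k$. Hence
$$4(b_i/4)^{3^j}\le b_{i+2j}\le b_i^{3^j}\qquad(i=1,2;\ i+2j\le k). \tag{16}$$
These bounds imply $b:=b_{k-1}\le r^2$ and $b_k\le r^2b$.

Let $k$ be even; the odd case is symmetric. Then $B_+(0)^2=b$ and $B_-(0)^2\le r^2b$. On $[0,b]$ we have $|B_\pm(x)-B_\pm(0)|\le2b\le2r\sqrt b$. Therefore
$$F_+(x)-F_-(x)=2x-b+O(rb)\qquad(0\le x\le b),$$
with an absolute implied constant. For small $r$ this changes sign in $[b/4,b]$, which proves (15). The new iterate is nonzero and smaller in modulus than all earlier ones of the same sign.

At the crossing, $\ell_k\le1-|\omega_{k+1}|\le1-b_{k-1}/4$. By (16),
$$\Delta_k\ge\lambda_*-\ell_k\ge\exp(-C\,3^{k/2}).$$
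So the order is exactly $\sqrt3$. In particular, the quadratic rate proved in [3] for the modified method can fail for the basic method in our setting.

For $m=2n$, take $n$ disjoint translates of this example, acting on mutually orthogonal spaces. On an unvisited interval the reduced function is zero, so we may take its right endpoint as the first iterate there. Each interval then follows the iteration above. After $k$ steps some interval has been visited at most $k/n$ times. Hence $\lambda_*-\ell_k\ge\exp(-C\,3^{k/m})$.

### The exponent in Theorem 3

Let $\Omega=[0,2\pi]^s$ and $A=vv^*$, where
$$v(\omega)=c_0\big(2^{-|\alpha|}e^{i\alpha\cdot\omega}\big)_{\alpha\in\mathbb N_0^s}$$
and $c_0$ normalizes $v$. Then $\lambda\equiv1$, $M=\Omega$ and $\lambda^{S_k}=\|P_kv\|^2$.

The mean of $vv^*$ over $\Omega$ is $\Lambda=\operatorname{diag}(c_0^24^{-|\alpha|})$. Since $\dim S_k\le k$,
$$1-\ell_k=\max_\Omega\|(I-P_k)v\|^2\ge\operatorname{tr}\big((I-P_k)\Lambda\big)\ge\lambda_{k+1}(\Lambda)\ge c_0^2\,4^{-s\lceil k^{1/s}\rceil}.$$
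This bound holds for any choice of $k$-dimensional subspaces. Proposition 4 is proved. ∎

### The last iterate

Let $A,\Omega,S_k,\omega_k$ be those of the example with $m=2$, and set $S_0=0$ and $\lambda^{S_0}=0$. Minimize the largest eigenvalue of $A(x)\oplus A(y)$ over $\Omega^2$, starting at $(r,0)$. The objective is $1+\max(|x|,|y|)$, so Theorem 2 applies.

On the space $S_i\oplus S_j$ the reduced function is $\max(\lambda^{S_i}(x),\lambda^{S_j}(y))$. Both $\lambda^{S_j}(0)$ and $\lambda^{S_j}(\omega_{j+1})$ are less than $1$, whereas $\ell_i\to1$. So when $i$ is large in terms of $j$, both $(\omega_{i+1},0)$ and $(\omega_{i+1},\omega_{j+1})$ minimize the reduced function.

The first choice increases $i$, and it is always available when $j=0$. The second choice increases $j$. We may postpone each increase of $j$ as long as we like, and in particular until the first choice remains available afterwards.

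Each fixed nonzero coordinate $\omega_{j+1}$ can thus occur arbitrarily late. With unrestricted tie-breaking, the last iterate can therefore converge arbitrarily slowly, although $\Delta_k$ decays doubly exponentially.
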